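\documentclass{amsart}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Robin $p$\,-Laplacian asymptotics by averaging]{An averaging proof of the eigenvalue asymptotics for a Robin $p$\,-Laplacian in~$C^1$~domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the $p$-Laplacian, $p>1$, in a bounded $C^1$ domain, with an attractive Robin condition of strength $\alpha$. Pankrashkin proved that its lowest eigenvalue behaves like $(1-p)\alpha^{p/(p-1)}$ for large $\alpha$, with a power-type remainder in $C^{1,\lambda}$ domains. We give a simpler proof, in which the normal field is neither extended nor smoothed: we integrate by parts in a constant direction on a small ball and average over the position of the ball. One inequality covers both classes of domains and gives a smaller remainder. A separate short argument yields the optimal remainder for $C^{1,\lambda}$ domains.
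\end{abstract}

\subjclass[2020]{35J92, 35P15, 35P30, 46E35}
\keywords{Eigenvalue, $p$-Laplacian, Robin boundary condition, trace inequality}

\maketitle

\section{Introduction}

Fix a bounded $C^1$ domain $\Omega\subset\RR^n$, with outer unit normal $\nu$ and boundary measure $\dd s$, and fix exponents $p>1$ and $q:=\frac{p}{p-1}$. We are interested in the behavior for large $\alpha>0$ of
\[
\Lambda(\alpha):=\inf_{u\in W^{1,p}(\Omega)\setminus\{0\}}
\frac{\int_\Omega|\nabla u|^p\,\dd x-\alpha\int_{\partial\Omega}|u|^p\,\dd s}{\int_\Omega|u|^p\,\dd x}.
\]
Our purpose is a short proof of the following statement.

\begin{theorem}\label{thm1}
For $\alpha\to+\infty$ one has
\begin{equation}\label{asy}
\Lambda(\alpha)=(1-p)\alpha^q+o(\alpha^q).
\end{equation}
If $\Omega$ is a $C^{1,\lambda}$ domain, $\lambda\in(0,1)$, then the remainder is $O(\alpha^\ell)$, and hence also $O(\alpha^k)$, where
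\[
\ell:=\frac{q+2\lambda}{1+2\lambda}\;<\;k:=\frac{q+\lambda}{1+\lambda}.
\]
\end{theorem}

The number $\Lambda(\alpha)$ is the principal eigenvalue of the $p$-Laplacian with the boundary condition $|\nabla u|^{p-2}\partial_\nu u=\alpha|u|^{p-2}u$. For $p=2$, its study at large $\alpha$ goes back to Lacey, Ockendon and Sabina~\cite{los}. In this linear case Lou and Zhu~\cite{lz} proved \eqref{asy} for $C^1$ domains by a blow-up method, while corners can change the leading coefficient~\cite{lp}. For general $p$, Kova\v{r}\'{\i}k and Pankrashkin~\cite{kp} found a two-term expansion in $C^{1,1}$ domains. Theorem~\ref{thm1} with the exponent $k$ is due to Pankrashkin~\cite{pan}, whose proof is the simplest earlier one known to us. It extends $\nu$ to a continuous or H\"older field on $\RR^n$, smooths the extension, and integrates by parts along the smoothed field. The $C^{1,\lambda}$ case then requires estimates for both the smoothing error and the divergence.

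Our proof dispenses with the extension, the smoothing and these two estimates. Both bounds for $\Lambda(\alpha)$ come from the identity
\begin{equation}\label{gauss}
\int_{\partial\Omega}f\,e\cdot\nu\,\dd s=\int_\Omega e\cdot\nabla f\,\dd x,
\qquad f\in C^1(\overline\Omega),
\end{equation}
in which $e$ is a \emph{constant} vector. Otherwise we need only Fubini's theorem, Young's inequality, and the standard fact that the infimum defining $\Lambda(\alpha)$ may be taken over $C^1(\overline\Omega)$, because this space is dense in $W^{1,p}(\Omega)$ and the trace is continuous \cite[Ch.~1]{gris}.

The ingredients have clear antecedents. Lemma~\ref{lem2} below is a quantitative form of the $L^1$ trace inequality with constant $1+\varepsilon$, known from the work of Giusti~\cite{giu}, Anzellotti and Giaquinta~\cite{ag} and Motron~\cite{mot}; see also~\cite{sab}. The local use of a constant direction is classical in that setting, see the account of Giusti's argument in~\cite{cg}. Averaging over the translates of a cut-off function is familiar from Lieb's paper~\cite{lieb}. The passage from a trace inequality to the eigenvalue through Young's inequality follows~\cite{pan}. What we add is the observation that, combined in this way, these devices prove the whole theorem in a few lines.

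Section~\ref{remest} is not needed for Theorem~\ref{thm1}. It determines the best remainder exponent for $C^{1,\lambda}$ domains, which was left open in~\cite{pan}.

\section{Proof of Theorem~\ref{thm1}}

\subsection{Lower bound}

For $t>0$ put
\[
\omega(t):=\max\big\{1-\nu(x)\cdot\nu(y):\ x,y\in\partial\Omega,\ |x-y|\le t\big\},
\]
and note that $1-\nu(x)\cdot\nu(y)=\frac12|\nu(x)-\nu(y)|^2$. The normal is continuous on the compact set $\partial\Omega$, so $\omega(t)\to0$ as $t\to0$. The normal of a $C^{1,\lambda}$ domain is $\lambda$-H\"older continuous, so in that case $\omega(t)=O(t^{2\lambda})$.

\begin{lemma}\label{lem2}
There is a constant $c$, depending only on $n$, such that for all $t>0$ and all non-negative $w\in C^1(\overline\Omega)$,
\begin{equation}\label{trace}
\big(1-\omega(t)\big)\int_{\partial\Omega}w\,\dd s\le\int_\Omega|\nabla w|\,\dd x+\frac ct\int_\Omega w\,\dd x.
\end{equation}
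\end{lemma}

\begin{proof}
Fix a non-negative $\rho\in C^1(\RR^n)$ of integral $1$, supported in a ball of diameter~$1$, and let $c:=\int_{\RR^n}|\nabla\rho|\,\dd x$. The functions $\rho_z(x):=t^{-n}\rho\big(\frac{x-z}{t}\big)$ satisfy
\begin{equation}\label{aver}
\int_{\RR^n}\rho_z(x)\,\dd z=1,\qquad \int_{\RR^n}|\nabla\rho_z(x)|\,\dd z=\frac ct
\qquad\text{for every }x\in\RR^n.
\end{equation}
Given $z\in\RR^n$, let $e$ be the normal at some point of $\partial\Omega\cap\supp\rho_z$, or any unit vector if this set is empty. The set has diameter at most $t$, so $e\cdot\nu\ge1-\omega(t)$ on it. Hence \eqref{gauss} with $f=\rho_zw$ gives
\[
\big(1-\omega(t)\big)\int_{\partial\Omega}\rho_zw\,\dd s
\le\int_\Omega e\cdot\nabla(\rho_zw)\,\dd x
\le\int_\Omega\big(\rho_z|\nabla w|+w|\nabla\rho_z|\big)\,\dd x.
\]
The two outer expressions do not contain $e$. Integrating them over $z\in\RR^n$ and using Fubini's theorem and \eqref{aver}, we obtain \eqref{trace}.
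\end{proof}

Let $t$ be so small that $\omega(t)\le\frac12$, and put $\gamma:=\alpha/(1-\omega(t))$. For $u\in C^1(\overline\Omega)$ the function $w:=|u|^p$ belongs to $C^1(\overline\Omega)$, since $p>1$, and by Young's inequality
\[
\gamma|\nabla w|\le p\,|\nabla u|\cdot\gamma|u|^{p-1}\le|\nabla u|^p+(p-1)\gamma^q|u|^p.
\]
Thus \eqref{trace}, multiplied by $\gamma$, implies
\[
\alpha\int_{\partial\Omega}|u|^p\,\dd s\le\int_\Omega|\nabla u|^p\,\dd x+\Big((p-1)\gamma^q+\frac ct\,\gamma\Big)\int_\Omega|u|^p\,\dd x,
\]
so that $\Lambda(\alpha)\ge(1-p)\gamma^q-c\gamma/t$. Here $\gamma\le2\alpha$, and $\gamma^q\le\big(1+2^{q+1}\omega(t)\big)\alpha^q$ by the convexity of $r\mapsto(1-r)^{-q}$ on $[0,\frac12]$. With $C:=2^{q+1}(p-1)$ we get
\begin{equation}\label{low}
\Lambda(\alpha)\ge(1-p)\alpha^q-C\,\omega(t)\,\alpha^q-\frac{2c}{t}\,\alpha.
\end{equation}
It remains to choose $t$ for large $\alpha$. For $t=\alpha^{(1-q)/2}$, both error terms in \eqref{low} are $o(\alpha^q)$. If $\Omega$ is $C^{1,\lambda}$, then for $t=\alpha^{(1-q)/(1+2\lambda)}$ both are $O(\alpha^\ell)$, because $t^{2\lambda}\alpha^q=\alpha/t=\alpha^\ell$.

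\subsection{Upper bound}

We use the exponential test function of Giorgi and Smits~\cite{gs}, as is done in \cite{kp,pan}. Let $u(x):=\exp(\beta x_1)$ with $\beta:=\alpha^{q-1}$. Then $|\nabla u|=\beta u$, and \eqref{gauss} with $f=u^p$ and $e=(1,0,\dots,0)$ gives
\[
\int_{\partial\Omega}u^p\,\dd s\ge\int_{\partial\Omega}u^p\,e\cdot\nu\,\dd s=p\beta\int_\Omega u^p\,\dd x.
\]
Consequently, for all $\alpha>0$,
\begin{equation}\label{up}
\Lambda(\alpha)\le\beta^p-p\alpha\beta=(1-p)\alpha^q.
\end{equation}
Theorem~\ref{thm1} is proved.\qed

\section{The optimal remainder estimate}\label{remest}

For $\lambda\in(0,1)$ set
\[
m:=\frac{q+(2-q)\lambda}{1+\lambda}=1+(q-1)\,\frac{1-\lambda}{1+\lambda},
\]
so that $m<\ell<k$. By \cite[Prop.~3]{pan}, there are a bounded $C^{1,\lambda}$ domain in $\RR^2$ and a constant $c_\lambda>0$ with $|\Lambda(\alpha)-(1-p)\alpha^q|\ge c_\lambda\alpha^m$ for all large $\alpha$. We show that this example is the worst possible. To do so we return to the vector field method of~\cite{pan}, but produce the field by the infimum formula of McShane~\cite{mcs} and normalize it, so that the loss on the boundary is again quadratic.

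\begin{prop}\label{prop3}
For every bounded $C^{1,\lambda}$ domain $\Omega\subset\RR^n$, $\lambda\in(0,1)$, one has $\Lambda(\alpha)=(1-p)\alpha^q+O(\alpha^m)$ as $\alpha\to+\infty$.
\end{prop}

\begin{proof}
Choose $H>0$ with $|\nu(x)-\nu(y)|\le H|x-y|^\lambda$ on $\partial\Omega$. Let $t>0$ be so small that $\varepsilon:=\sqrt n\,Ht^\lambda\le\frac12$, put $L:=Ht^{\lambda-1}$, and define $g:\RR^n\to\RR^n$ by
\[
g_j(x):=\min_{y\in\partial\Omega}\big(\nu_j(y)+L|x-y|\big),\qquad j=1,\dots,n.
\]
Each $g_j$ is $L$-Lipschitz. Considering $r\le t$ and $r>t$ separately, we see that $Hr^\lambda\le Ht^\lambda+Lr$ for all $r\ge0$. Therefore $\nu_j-Ht^\lambda\le g_j\le\nu_j$ on $\partial\Omega$, and so $|g-\nu|\le\varepsilon$ there.

The field $\mu:=g/\max\{|g|,\frac12\}$ is the nearest-point projection of $2g$ onto the closed unit ball. Hence $|\mu|\le1$ and $\mu$ is $2\sqrt n\,L$-Lipschitz, so $|\nabla\cdot\mu|\le2n^{3/2}L$ almost everywhere. On $\partial\Omega$ we have $|g|\ge\frac12$, which gives $|\mu|=1$ and $|\mu-g|=\big|1-|g|\big|\le\varepsilon$. It follows that
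\[
\mu\cdot\nu=1-\tfrac12|\mu-\nu|^2\ge1-2\varepsilon^2\quad\text{on }\partial\Omega.
\]
For non-negative $w\in C^1(\overline\Omega)$, the divergence theorem for the Lipschitz field $w\mu$ now yields
\[
(1-2\varepsilon^2)\int_{\partial\Omega}w\,\dd s\le\int_\Omega|\nabla w|\,\dd x+2n^{3/2}L\int_\Omega w\,\dd x.
\]
This is \eqref{trace} with $2\varepsilon^2\le\frac12$ in place of $\omega(t)$ and $2n^{3/2}L$ in place of $c/t$. The derivation of \eqref{low} therefore gives
\[
\Lambda(\alpha)\ge(1-p)\alpha^q-2nCH^2\,t^{2\lambda}\alpha^q-4n^{3/2}H\,t^{\lambda-1}\alpha.
\]
For $t=\alpha^{(1-q)/(1+\lambda)}$ we have $t^{2\lambda}\alpha^q=t^{\lambda-1}\alpha=\alpha^m$, and \eqref{up} completes the proof.
\end{proof}

\end{document}
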